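\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact threshold for restoration of oscillation in networks of Landau-Stuart oscillators with direct and indirect interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A feedback factor in the coupling can revive quenched oscillators, but revival is guaranteed only when every steady state of the network is unstable. In this paper, we determine when this happens for $N$ Landau-Stuart oscillators interacting globally and through a common environment. For frequencies $\omega\ge2$, we prove that no cluster state remains stable beyond the thresholds of a few symmetric states. This gives the complete death region in closed form for every even $N$, and an asymptotically exact bound for odd $N$. Outside this region, almost every initial condition leads to sustained oscillation. The restoring values of the feedback factor occupy a range of order $1/N$, below which death returns. We also show that the condition $\omega\ge2$ is sharp.
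\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators can come to rest at a common fixed point, known as amplitude death (AD), or at different coupling-dependent fixed points, known as oscillation death (OD) \cite{review}. Direct diffusion combined with a damped environment quenches even identical oscillators \cite{resmi}. For a pair of Landau-Stuart (LS) oscillators this scheme produces AD, OD and a nonzero homogeneous state called nontrivial amplitude death (NAD) \cite{gb}.

Zou \emph{et al.} \cite{zou} introduced a feedback factor in the diffusive term to undo such quenching. Majhi \emph{et al.} \cite{majhi} applied it to direct and environmental interactions. They observed revival from all three death states, using numerical continuation for small networks and simulation for $N=100$.

The closest analytical results concern selected steady states. Ghosh, Banerjee and Kurths \cite{gbk} derived bifurcation curves for two mean-field coupled oscillators and simulated larger networks. With an added feedback signal, Chandrasekar \emph{et al.} \cite{ckl} treated OD in a pair and AD in large networks. Schneider \emph{et al.} \cite{schneider} approximated the stability boundaries of clustered OD on rings. But a large network has many steady states with unequal clusters, and any stable one is a trap. To our knowledge, no earlier threshold for this model accounts for all of them.

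In this paper we obtain such a threshold for the LS network of Ref.~\cite{majhi}. It holds for all coupling strengths and all $\omega\ge2$, which includes the value $\omega=2$ used there. It also shows that the two revived LS networks of size $100$ in that work still possess stable death states.

Section II describes the steady states, derives the death region and discusses its consequences. Section III concludes the paper. The estimates for general cluster states are proved in Appendices A, B and C.

\section{RESTORATION OF OSCILLATION FROM ALL DEATH STATES}

\subsection{Model and steady states}

Writing $\langle\cdot\rangle$ for the average over $N\ge2$ oscillators, the network of Ref.~\cite{majhi} is
\begin{subequations}\label{model}
\begin{align}
\dot x_i&=(1-R_i)x_i-\omega y_i+k\sum_{j\ne i}(x_j-\alpha x_i)+\epsilon s,\\
\dot y_i&=(1-R_i)y_i+\omega x_i,\\
\dot s&=-\gamma s-\epsilon\langle x_i\rangle ,
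\end{align}
\end{subequations}
where $R_i=x_i^2+y_i^2$. Here $k>0$ and $\epsilon>0$ are the direct and environmental coupling strengths, $\gamma>0$ is the damping of the environment and $\alpha\in[0,1]$ is the feedback factor. We take $\omega\ge2$ except in Sec.~II\,E, and put
\[
g=k(N-1)(1-\alpha),\qquad E=\epsilon^2/\gamma,\qquad \kappa=kN-g,\qquad \kappa'=E-g .
\]
The coupling term in $\dot x_i$ is $u_i=(\kappa+g)\langle x_j\rangle-\kappa x_i+\epsilon s$. With $\rho_i=R_i-1$, a steady state satisfies
\begin{gather}
(x_i,y_i)=\frac{(\rho_i,\omega)\,u_i}{\omega^2+\rho_i^2},\qquad u_i^2=R_i(\omega^2+\rho_i^2),\label{node}\\
u_i+\kappa x_i=h:=(\kappa-\kappa')\langle x_j\rangle,\qquad \langle u_i+\kappa'x_i\rangle=0.\label{mean}
\end{gather}
Thus $x^2$ and $y^2$ are functions of $\rho$, and so are
\begin{gather*}
a=\rho+2x^2,\qquad d=\rho+2y^2,\qquad b^2=\omega^2-4x^2y^2,\\
T=a+d=2+4\rho,\qquad \Delta=ad+b^2=\omega^2+2\rho+3\rho^2>0 .
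\end{gather*}
Let $r(v)=-1$ for $v\le1+\omega^2$ and $r(v)=(\sqrt{v^2-4\omega^2}-v)/2$ otherwise. This is a nondecreasing function with values in $[-1,0)$. The symmetric steady states are:

(i) the origin (AD), with $\rho=-1$;

(ii) for even $N$ and $\kappa>1+\omega^2$, the balanced OD state, made of two equal and opposite clusters with $\rho=r(\kappa)$;

(iii) for $\kappa'>1+\omega^2$, the homogeneous NAD state with $\rho=r(\kappa')$;

(iv) for $\kappa'\le-2\omega$, homogeneous states of large amplitude, with $\rho_\pm=(-\kappa'\pm\sqrt{\kappa'^2-4\omega^2})/2$.

Items (i), (iii) and (iv) exhaust the homogeneous states. We shall need some elementary bounds, in which a prime denotes $d/d\rho$. For $-1\le\rho\le1/3$,
\begin{equation}\label{el1}
-\frac1{12}\le(x^2)'=\frac{\omega^2(3\rho^2+2\rho)+\rho^4}{(\omega^2+\rho^2)^2}\le\frac14,\qquad (b^2)'\le\frac15 .
\end{equation}
The last bound uses $xy=\omega\rho R/(\omega^2+\rho^2)$ and $v(1-v)(1-2v)<1/10$ on $[0,1]$. For $-1\le\rho\le0$,
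\begin{equation}\label{el2}
\begin{gathered}
4x^2\le\rho^2R\le\tfrac4{27},\qquad (x^2)'\ge2\rho/\omega^2,\qquad |(b^2)'|\le\tfrac12,\\
\max\{1.96,\ \omega-2x^2,\ |d|\}\le b\le\omega .
\end{gathered}
\end{equation}

\subsection{Symmetric death states}

For any steady state define
\begin{gather*}
Z_i=\lambda+a_i+\frac{b_i^2}{\lambda+d_i},\qquad Q_i=(\lambda+d_i)(Z_i+\kappa),\qquad G_i=\frac1{Z_i+\kappa},\\
G=\langle G_i\rangle,\qquad \zeta=\frac1G-\kappa,\qquad \Theta(\lambda)=\zeta+\frac{\epsilon^2}{\lambda+\gamma}.
\end{gather*}
Eliminating the perturbations of $y_i$ and $s$ gives the characteristic polynomial
\begin{equation}\label{char}
(\Theta-g)\,(\lambda+\gamma)\,G\prod_iQ_i .
\end{equation}
In particular, every solution of $\Theta(\lambda)=g$ is an eigenvalue. For the states (i)--(iv) the polynomial is $Q^{N-1}P$, where
\begin{align*}
Q&=\lambda^2+(\kappa+T)\lambda+\Delta+\kappa d,\\
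P&=(\lambda+a-g)(\lambda+d)(\lambda+\gamma)+b^2(\lambda+\gamma)+\epsilon^2(\lambda+d).
\end{align*}
Here $P(0)=\gamma(\Delta+\kappa'd)$, and
\begin{equation}\label{det}
\Delta+vd=2R(\rho^2-\omega^2)/\rho\qquad\text{if }\ \rho^2+v\rho+\omega^2=0 .
\end{equation}
The Hurwitz determinant of $P$, with $g$ replaced by $t$, is
\[
D(t)=(M+d-\gamma)\,[M(d+\gamma)+b^2]+\epsilon^2M,\qquad M=a+\gamma-t .
\]
By Eq.~(\ref{det}), the state $\rho_-$ is unstable when it differs from $\rho_+$. By the Routh-Hurwitz criterion, $\rho_+$ is linearly stable exactly when
\begin{equation}\label{D2}
g>E+2\omega,\qquad g<T+\gamma,\qquad D(g)>0\qquad(\rho=\rho_+).
\end{equation}

Next let $-1\le\rho\le0$. Since $b\ge|d|$, the function
\[
\frac{{\rm Im}\,\Theta({\rm i}\nu)}{\nu}=1-\frac{b^2}{d^2+\nu^2}-\frac{\epsilon^2}{\gamma^2+\nu^2}
\]
increases through zero at exactly one $\nu_H>0$. With $w=b^2/(d^2+\nu_H^2)\in(0,1)$, the Hopf value $\Theta({\rm i}\nu_H)$ is
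\begin{equation}\label{gH}
g_H(\rho)=a+wd+(1-w)\gamma,\qquad w=\frac{2b^2}{C+\sqrt{C^2+4b^2(\gamma^2-d^2)}},
\end{equation}
where $C=b^2+\epsilon^2+d^2-\gamma^2$.

The following identity will be used twice. If $\epsilon^2=(1-W)(\gamma^2+\nu^2)$ and
\begin{equation}\label{xiY}
\xi=a+Wd+(1-W)\gamma-t,\qquad Y=b^2-W(d^2+\nu^2),
\end{equation}
then $M=W(\gamma-d)+\xi$, and expansion gives
\begin{equation}\label{WD}
WD(t)=\xi(M^2+b^2)-M\,[\xi^2-2dW\xi+(1-W)Y].
\end{equation}
At the Hopf point $W=w$ and $\xi=Y=0$. Differentiating $D(g_H)=0$ there, with $W$ and $\nu$ fixed, yields
\[
g_H'=a'-\theta\,(b^2)'+w(1+2d\theta)\,d',\qquad \theta=\frac{(1-w)M}{M^2+2wdM+b^2}.
\]
Since $|\theta|\le1/(2b)$, Eqs.~(\ref{el1}) and (\ref{el2}) show that $g_H$ is strictly increasing.

Now put $\kappa_*=\max(\kappa,\kappa')$ and $\rho_*=r(\kappa_*)$, and consider the condition
\begin{equation}\label{D1}
g<g_H(\rho_*),\qquad \kappa+2+4\rho_*>0 .
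\end{equation}
If it holds and $\kappa_*\ne1+\omega^2$, then all roots of $Q$ and $P$ at $\rho_*$ have negative real part. Indeed $\Delta+\kappa_*d>0$, so the coefficients of $Q$ are positive. For a gain $t\in[g,g_H]$ at fixed $\rho_*$,
\[
P=(\lambda^2+\nu_H^2)\,[\lambda+d+w(\gamma-d)]+(g_H-t)(\lambda+d)(\lambda+\gamma).
\]
Its constant term is positive if $d\ge0$. If $d<0$, it is at least $\gamma(\Delta+\kappa_*d)>0$. As $t$ decreases from $g_H$, the roots $\pm{\rm i}\nu_H$ move to the left because ${\rm Re}\,\Theta'({\rm i}\nu_H)>0$, and no root can reach the imaginary axis again.

\subsection{Death region of the network}

Our main result is that the remaining steady states, whatever their number of clusters and cluster sizes, do not enlarge the death region.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\omega\ge2$.}

\emph{(a) If system (\ref{model}) has a linearly stable steady state, then (\ref{D2}) or (\ref{D1}) holds. If it has a steady state with no eigenvalue of positive real part, then one of them holds with non-strict inequalities.}

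\emph{(b) Conversely, (\ref{D2}) gives a linearly stable steady state for every $N$. So does (\ref{D1}) with $\kappa_*\ne1+\omega^2$, provided $N$ is even or $\kappa\le\max(\kappa',1+\omega^2)$. In the remaining case it does so for all sufficiently large odd $N$ at fixed $\kappa$ and $g$.}
\medskip

Part (b) follows from Sec.~II\,B, except for odd $N$ in the OD regime. There we use the five-dimensional system for two clusters, whose characteristic polynomial at equal fractions is $QP$. Its stable equilibrium persists at the fractions $(N\pm1)/(2N)$ by the implicit function theorem. The other eigenvalues are roots of the $Q_i$, which are close to $Q$.

To prove (a), take a steady state with no eigenvalue of positive real part. Let $t$ be the infimum of those $t'\ge g$ for which $\Theta(\lambda)=t'$ has a root with ${\rm Re}\,\lambda>0$. It is finite, since $\Theta\sim\lambda$ at infinity. By continuity of roots, $\Theta({\rm i}\nu)=t$ at some point ${\rm i}\nu$, $\nu\ge0$, which is a limit of such roots. If $\nu=0$, this requires $\Theta'(0)\ge0$. We have $t\ge g$, and $t>g$ if the state is linearly stable.

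For the states (i) and (iii), $\nu=0$ is excluded because $b\ge|d|$. Hence $t=g_H(\rho)\le g_H(\rho_*)$, and the second inequality of (\ref{D1}) follows from $Q$. The states (iv) have been treated above.

For an inhomogeneous state, Appendix A shows that $\kappa>1+\omega^2$, so the second inequality of (\ref{D1}) is automatic. It also selects a \emph{reference value} $\rho\in(-1,\rho_*]$. Put $W=1-{\rm Im}\,\zeta({\rm i}\nu)/\nu$, and define $\xi,Y$ by Eq.~(\ref{xiY}) at this reference value. Appendices B and C prove that $\nu>0$, $0\le W<1$ and
\begin{gather}
\xi^2-2\xi(b+dW)+(1-W)Y\le0,\label{U}\\
2b\xi+Y\ge0\quad\text{if }Y<0.\label{L}
\end{gather}
These inequalities imply $\xi\ge0$ and $Y\ge-2b\xi$ in all cases.

Since $\Theta({\rm i}\nu)$ is real, $\epsilon^2=(1-W)(\gamma^2+\nu^2)$ and Eq.~(\ref{WD}) applies. We use (\ref{U}) when $M\ge0$, and $Y\ge-2b\xi$ together with $d\le b$ when $M<0$. In both cases
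\[
WD(t)\ge\xi\,(|M|-b)^2\ge0 .
\]
If $W=0$, then (\ref{U}) gives $\xi=M=b$ and $D=b[(b+d)^2+\nu^2]>0$. So $D(t)\ge0$ always.

Finally, $g_H-t=M-w(\gamma-d)$ and $M\ge\min(0,\gamma-d)$. If $M\ge\max(0,\gamma-d)$, then $t\le g_H$ at once. Otherwise $M=v(\gamma-d)$ with $v\in[0,1]$, and
\[
D=(\gamma-d)\,v(1-v)\left[\frac{\epsilon^2}{1-v}-\frac{b^2}{v}+d^2-\gamma^2\right].
\]
The bracket is increasing and vanishes at $v=w$. So $D$ has the sign of $g_H-t$, also at the endpoints. Therefore $g\le t\le g_H(\rho)\le g_H(\rho_*)$, which completes the proof.

\subsection{Sustained oscillation and return of death}

Suppose that (\ref{D2}) and (\ref{D1}) both fail, even with non-strict inequalities. \emph{Then there is $A>0$ such that, for Lebesgue-almost every initial condition, the trajectory is bounded and its limit set has diameter at least $A$. If $\kappa>2$, no individual oscillator on such a trajectory comes to rest.}

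The first step is the standard argument for oscillation in the sense of Yakubovich \cite{pgn}. Trajectories enter a fixed ball, because
\[
\frac12\frac{d}{dt}\left(\langle R_i\rangle+s^2\right)\le(1+g)\langle R_i\rangle-\langle R_i\rangle^2-\gamma s^2 .
\]
Every steady state has an eigenvalue of positive real part. By the center-stable manifold theorem \cite{shub}, it has a neighborhood in which only a null set of points stays for all positive times. Finitely many such neighborhoods cover the steady states, so almost no trajectory is eventually confined to one of them. If the other trajectories had arbitrarily small limit sets, a subsequence of these invariant sets would shrink to a steady state, which is a contradiction.

If one oscillator converges, its derivative tends to zero, so the common input $kN\langle x_i\rangle+\epsilon s$ converges. Every oscillator then obeys an asymptotically autonomous planar equation. Bounded solutions of such an equation converge when the limit system has finitely many equilibria, no periodic orbit and no cyclic chain of equilibria \cite{thieme}. These conditions hold for $\kappa>2$ by Eqs.~(\ref{node}) and (\ref{mean}) and the negative divergence $2-\kappa-4R$. The whole trajectory would thus converge, which has been excluded.

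Both conclusions persist under sufficiently small frequency mismatch. The absorbing ball does not depend on the frequencies, so instability of all steady states is an open condition.

We now translate the result to the feedback factor. As $g$ increases, $\kappa$ and $\kappa_*=\max(kN,E)-g$ decrease. Hence $\min\{g_H(\rho_*)-g,\ \kappa+2+4\rho_*\}$ has a unique zero $g_c$, and (\ref{D1}) is equivalent to
\[
\alpha>\alpha_c=1-\frac{g_c}{k(N-1)} .
\]
Moreover $g_H(\rho_*)<g_H(0)<2+E$ by Eq.~(\ref{gH}). So oscillation is restored, for every $N$ and $k$, throughout the window
\begin{equation}\label{window}
g_H(0)\le k(N-1)(1-\alpha)<E+2\omega ,
\end{equation}
whose width in $g$ exceeds $2\omega-2$.

Lowering $\alpha$ too far brings death back. If $g\ge E+\sqrt{E^2+4\omega^2}$, then $\rho_+-\omega^2/\rho_+\ge E$ and $0<d<2R$. It follows that $T-g\ge2R$, so $a>g$, and Eq.~(\ref{det}) gives $\Delta-gd>0$. Thus (\ref{D2}) holds. At fixed $k,\epsilon,\gamma,\omega$, the restoring values of $\alpha$ therefore occupy a range of exact order $1/N$.

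As an example, take the parameters of Fig.~7 of Ref.~\cite{majhi}, namely $N=100$, $\omega=2$ and $\gamma=1$. Substitution in Eq.~(\ref{gH}) gives the following rounded values.
\begin{center}
\begin{tabular}{c|ccc|cc|c}
state&$k$&$\epsilon$&$\alpha$ in Ref.~\cite{majhi}&$g$&$g_H(\rho_*)$&$\alpha_c$\\ \hline
OD&0.15&2&0.985&0.22&0.82&0.946\\
NAD&0.10&4&0.930&0.69&0.79&0.920
\end{tabular}
\end{center}
In both cases the reported oscillation coexists with a stable death state. With the couplings of the first row, death has returned by $g=9$ ($\alpha\approx0.394$), where $(x_i,y_i,s)=(2,1,-4)$ is linearly stable.

\subsection{Slower oscillators}

\emph{For every $0<\omega<2$ there are parameters at which an unequal two-cluster state is linearly stable, while all homogeneous and balanced states are unstable.}

By Eq.~(\ref{node}), the input on the branch through $(x,y)=(0,1)$ is
\[
U(x)=\omega+\tfrac12\omega^2x+\tfrac18\omega(4-3\omega^2)x^2+\tfrac12\omega^4x^3+O(x^4).
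\]
On the branch through $(0,-1)$ it is $-U(-x)$. Place fractions $(1\pm\mu)/2$ of the oscillators on these branches at a common small $x=X>0$, and set $g=\omega^2/2+\omega^4X^2$. The equation $\langle u_i\rangle=gX$ gives $\mu=\omega^3X^3/2+O(X^5)$. We choose $X$ so that $\mu$ is rational, and $N$ large and compatible with $\mu$. Then
\[
\langle Z_i(0)\rangle=\langle du_i/dx\rangle=\tfrac12\omega^2+\tfrac32\omega^4X^2+O(X^4)>g .
\]
The cubic $(\lambda+d_1)(\lambda+d_2)(\langle Z_i\rangle-g)$ has a positive constant term and tends to $\lambda(\lambda+2)(\lambda+2-\omega^2/2)$ as $X\to0$. Its roots are therefore negative for small $X$.

The steady-state equations read $x_1-x_2=(u_2-u_1)/\kappa$ and $\langle u_i\rangle=(g-E)\langle x_i\rangle$. The implicit function theorem continues our solution to small positive $1/\kappa$ and $\epsilon$. By Eq.~(\ref{char}), four eigenvalues of the two-cluster system approach $-\gamma$ and the roots of the cubic. The trace shows that the fifth tends to $-\infty$. The $Q_i$ have positive coefficients, so the state is linearly stable.

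On the other hand, $Q(0)<0$ at the origin, and $|\kappa'|<2\omega$ excludes other homogeneous states. At the balanced state, $P(0)/\gamma\to\omega^2-2g<0$.

\section{Conclusion}

We have determined where the LS network with direct and environmental coupling has a linearly stable steady state of any kind. For $\omega\ge2$ and even $N$, the answer is (\ref{D2}) or (\ref{D1}), apart from the pitchfork surface $\kappa_*=1+\omega^2$. For odd $N$ these conditions are necessary and asymptotically sufficient. Outside this region, oscillation is restored from almost every initial condition. We have not shown that the restored motion is periodic or synchronous. The death region for $\omega<2$, and for the Van der Pol and Lorenz networks of Ref.~\cite{majhi}, remains open.

\appendix

\section{Structure of inhomogeneous steady states}

By Eq.~(\ref{node}), $d(u^2)/d\rho=\Delta>0$, so $u$ determines $(x,y)$, and $dx/du=d/\Delta$. Also
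\[
\Delta+(1+\omega^2)d=R(\omega^2+3\rho)+2(1+\omega^2)y^2 .
\]
Hence $u+\kappa x$ is strictly increasing in $u$ when $\kappa\le1+\omega^2$. By Eq.~(\ref{mean}), an inhomogeneous state requires $\kappa>1+\omega^2$.

Put $z=-r(\kappa)\in(0,1)$ and $R_0=1-z$. For now, symbols without an index are evaluated at $\rho=-z$. We write $\delta_i=\rho_i-\rho$, $e_i=x_i^2-x^2$ and $\delta F_i=F_i-F$ for other quantities. At this point $Q=(\lambda+f)(\lambda+\sigma)$ with $\sigma=2R$ and
\begin{equation}\label{f}
f=\kappa-2z=\frac{\omega^2-z^2}{z}\ge\max\Big\{\frac3z,\ 6\omega R,\ \omega^2+5R-1\Big\},\qquad z(f-2R)\ge3 .
\end{equation}

\emph{Cluster positions.} Call an oscillator upper if $\delta_i>0$ and lower if $\delta_i<0$. Equations (\ref{node}) and (\ref{mean}) give
\[
h=\frac{u_i\delta_i(f+\delta_i)}{\omega^2+\rho_i^2},\qquad h^2=\frac{R_i\delta_i^2(f+\delta_i)^2}{\omega^2+\rho_i^2}.
\]
If an upper oscillator exists, we may take $h>0$ by symmetry. The expression for $h^2$ increases for $\delta_i>0$, so all upper oscillators coincide and a lower one exists. It is also larger at $\delta$ than at $-\delta$ for $0<\delta\le R$. So for $i$ upper and $j$ lower we get $\delta_i<|\delta_j|$, then $\rho_i^2<\rho_j^2$, and then $R_i\delta_i^2<R_j\delta_j^2$. Since $u_i>0>u_j$, we have $x_i<x_j$, and $x_i>0$ if $\rho_i>0$.

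Together with (\ref{el2}), this shows that in every inhomogeneous state
\begin{equation}\label{pos}
R_i\delta_i^2\le\tfrac4{27}R^3,\qquad \delta_i\le\tfrac13R,\qquad x_i^2\le\tfrac1{27},\qquad \delta_i+\delta_j\le0\ \ (\rho_i\ne\rho_j).
\end{equation}
With $H=h^2/\kappa^2\le1/27$, squaring $u_i+\kappa x_i=h$ gives
\begin{equation}\label{conc}
x_i^2=H-\frac{2\rho_iR_i}{\kappa}-\frac{R_i(\omega^2+\rho_i^2)}{\kappa^2}.
\end{equation}
Let $\tau=(x^2)'$ at $\rho=-z$. For any probability distribution on the oscillators, write $\eta=-\langle\delta_i\rangle$ and $V=\langle\delta_i^2\rangle$. If $\eta\ge0$, then
\begin{equation}\label{mom}
e_i\le H+\tau\delta_i,\qquad H\le RV/\omega^2,\qquad \langle\delta_i^2R_i\rangle\le RV .
\end{equation}
The first bound is the concavity of the right side of (\ref{conc}). The second is Jensen's inequality applied to $\delta_i^2\ge h^2\omega^2/[R_i(f+\delta_i)^2]$. For the third, $\delta_i^3\le\bar\delta^2\delta_i$ with $\bar\delta=\max(0,\max_j\delta_j)$.

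\emph{Roots of $Q_i$.} Direct substitution gives
\begin{equation}\label{Qi}
Q_i=(\lambda+f+\delta_i)(\lambda+2R+3\delta_i)-v_i,\qquad v_i=2\kappa e_i-2z\delta_i=\frac{2y_i^2\delta_i(\delta_i-2z)}{z}.
\end{equation}
For a lower oscillator, $0\le v_i\le\min(|\delta_i|,2R_i)/z$. By (\ref{f}), $Q_i(-f)\ge0$ and $Q_i(R)\ge0$. For an upper one, $-\frac{16}3R\delta_i\le v_i\le\frac89\delta_i/z$, so $Q_i$ is negative at $-f$ and at $-2R-\frac83\delta_i$. Hence $Q_i=(\lambda+f_i)(\lambda+\sigma_i)$ has real roots, with $\delta f_i+\delta\sigma_i=4\delta_i$ and
\begin{equation}\label{roots}
\begin{aligned}
&\text{lower:}&&f+\delta_i\le f_i\le f,&&-R\le\sigma_i\le2R+3\delta_i,\\
&\text{upper:}&&f<f_i<f+\tfrac43\delta_i,\quad&&\sigma_i>2R+\tfrac83\delta_i .
\end{aligned}
\end{equation}
Since $d_i\le3R_i-1$, we also have $f_i-d_i\ge\omega^2$, and so
\begin{equation}\label{gap}
0<\sigma_i-d_i=\frac{b_i^2}{f_i-d_i}\le1,\qquad \sigma_j\le\frac{f_i}2\quad\text{for all }i,j .
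\end{equation}

\emph{Reference value.} We distinguish two cases.

In \emph{Case 1}, either $\kappa'\le\kappa$ or there is no upper oscillator. We keep $\rho=-z$ as the reference.

In \emph{Case 2}, $\kappa'>\kappa$ and there is an upper cluster. The quantity $u_i+\kappa'x_i=h+(\kappa'-\kappa)x_i$ has mean zero and is smallest on that cluster. There $\rho_i^2+\kappa'\rho_i+\omega^2<0$, so $\rho_i<r(\kappa')$. We take this $\rho_i$ as the reference. Symbols without an index, other than $z$, then refer to the upper cluster, and all $\delta_i\le0$.

\emph{A weighted inequality.} Let $\nu\ge0$ and $W\le1$ satisfy $W\nu^2\le\omega^2$ and $Q_i({\rm i}\nu)\ne0$. With $v^+=\max(v,0)$, put $\chi=(-\kappa')^+$ and $\chi_0=R\min(2,3W^+)$. Let $\pi$ be the probability distribution proportional to either $|Q_i({\rm i}\nu)|^{-2}$ or $(\nu^2+\sigma_i^2)^{-1}$. We claim that
\begin{equation}\label{wt}
\langle\delta_iR_i\rangle\le\frac{\chi}{\omega^2}\langle\delta_i^2R_i\rangle,\qquad \langle\delta_iR_i\rangle_\pi\le\frac{2R}{27}\,(\chi-\chi_0)^+ .
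\end{equation}
Only Case 1 with an upper cluster needs proof, and there $\kappa'<\kappa$. Let $\psi=\rho/(\omega^2+\rho^2)$ and $\psi_i'=\delta\psi_i/\delta_i$. Then $0<\psi_i'\le\omega^{-2}$, and $\psi_i'\le(\omega^2+\rho_i^2)^{-1}$ for lower oscillators. Multiplying the last equation of (\ref{mean}) by $h$ gives
\[
\langle\delta_iR_i(f+\delta_i)(1+\kappa'\psi_i)\rangle=0 .
\]
If $\kappa'\ge0$, the product of the last two factors lies above its positive reference value for upper oscillators and below it for lower ones. If $\kappa'<0$, then $1+\kappa'\psi_i$ is positive for lower oscillators, hence for upper ones too, and $f+\delta_i$ can be replaced by $f$. In both situations we obtain
\begin{equation}\label{base}
\langle\delta_iR_i(1-\chi\psi_i'\delta_i)\rangle\le0 ,
\end{equation}
which proves the first claim.

For the second we may assume $\chi\ge\chi_0$, since (\ref{base}) survives an increase of $\chi$. Put $\iota=(\chi-\chi_0)/2$, and let $\varpi_i$ be the weight divided by its reference value. Note that $\chi_0(\nu^2+v^2)\le R(3\omega^2+2v^2)$ for all $v$. For a lower oscillator, (\ref{roots}) gives
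\[
\varpi_i\ge1+\frac{3|\delta_i|(2R+\sigma_i)}{\nu^2+\sigma_i^2}\ge1+\chi_0\psi_i'|\delta_i| .
\]
Indeed $\chi_0\psi_i'(\nu^2+\sigma_i^2)$ is at most $5R$ if $\sigma_i\ge0$. It is at most $3R$ if $\sigma_i<0$, because then $\rho_i\le d_i<\sigma_i<0$. Thus $\varpi_i(1-\iota\delta_i)\ge1-\chi\psi_i'\delta_i$.

For the upper cluster,
\[
\frac1{\varpi_i}\ge1+\frac{32R\delta_i}{3(\nu^2+4R^2)}\ge1+\frac{2\chi_0\delta_i}{\omega^2},\qquad \frac{2\chi_0\delta_i}{\omega^2}\le\frac13 .
\]
This gives $\varpi_i(1-\iota\delta_i)\le1-\chi\psi_i'\delta_i$ if $\iota\delta_i\le1$. Then (\ref{base}) yields $\langle\delta_iR_i(1-\iota\delta_i)\rangle_\pi\le0$. If $\iota\delta_i>1$, the latter holds term by term. The bound on $R_i\delta_i^2$ in (\ref{pos}) completes the proof of (\ref{wt}).

\section{Proof of inequality (\ref{U})}

Here $\lambda={\rm i}\nu$ is the crossing point of Sec.~II\,C. If $\nu=0$, a quotient ${\rm Im}(\cdot)/\nu$ means the derivative at $0$. In either case $W<1$. Also $Q_i({\rm i}\nu)\ne0$: the roots are real, and $\sigma_i=0=\nu$ would give $G$ a pole with negative residue, forcing $\Theta'(0)<0$.

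Let $\pi_i\propto|Q_i|^{-2}$, $m_i=\nu^2+d_i^2$ and $n=\langle m_i-b_i^2\rangle_\pi$. The imaginary part of $G=\langle G_i\rangle$ gives $(1-W)|G|^2=n\langle|Q_i|^{-2}\rangle$. Hence $n\ge0$, and $|G|^2\le\langle|G_i|^2\rangle$ gives $W\nu^2\le\omega^2$. So (\ref{wt}) applies.

Put $\ell=b-a$ and $B=b+d$. By (\ref{el2}),
\[
\omega\le\ell\le\omega+1,\qquad \max\{(\omega+2)R,\ \omega-1+2R\}\le B\le\omega+2R .
\]
Define $\Omega=\langle\delta_iR_i\rangle_\pi^{\,+}$, $C_0=8B\Omega/R$ and
\[
F(Z)=|Z-{\rm i}\nu+\ell|^2-\Big(1-\frac{{\rm Im}\,Z}{\nu}\Big)(B^2+\nu^2).
\]
We first show that $F(\zeta)\le C_0$, and then that $\Omega=0$.

\emph{Convexity.} This step is in the spirit of convex-hull stability tests for heterogeneous networks \cite{lv}. As a function of $1/(Z+\kappa)$, the ratio $[F(Z)-C_0]/|Z+\kappa|^2$ is an affine function plus $[F(-\kappa)-C_0]$ times the squared modulus. Now $F(-\kappa)=(\kappa-\ell-B)(f+\sigma)$, and $\kappa-\ell-B\ge1+3R_0-2R>0$ by (\ref{f}). In Case 2, $C_0=0$. In Case 1, $\Omega\le4R^2/9$, so $C_0\le4RB\le6\omega R(1+R)\le F(-\kappa)$.

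The ratio is therefore convex, and by Jensen's inequality it suffices to show $\langle m_iF(Z_i)\rangle_\pi\le C_0\langle m_i\rangle_\pi$. With $p_i=(a_i+\ell)^2-b_i^2$, expansion gives
\[
m_iF(Z_i)=p_i(m_i-b_i^2)+8b_i^2\delta_i(B+2\delta_i).
\]
Let $q_i=d_i^2-b_i^2$. Since $\langle m_i\rangle_\pi=n+\langle b_i^2\rangle_\pi$, it is enough to prove
\begin{gather}
\langle p_i\rangle_\pi\le C_0,\label{B1}\\
{\rm Cov}_\pi(p_i,q_i)+8\langle b_i^2\delta_i(B+2\delta_i)\rangle_\pi\le C_0\langle b_i^2\rangle_\pi .\label{B2}
\end{gather}

\emph{Proof of (\ref{B2}).} Take $\rho_i\ne\rho_j$ and put $S=1+\rho_i+\rho_j\in[-1,1]$. Let $\tau_{ij}\in[-\frac1{12},\frac14]$ be the chord slope of $x^2$. By (\ref{conc}), $\tau_{ij}\le0$ when $S\ge0$. The chord slopes of $p$ and $q$ are
\begin{align*}
p'&=\rho_i+\rho_j+2\ell+4\tau_{ij}(\ell+S)+4(x_i^2+x_j^2)>0,\\
q'&=9S+3-4\tau_{ij}S-4(x_i^2+x_j^2),
\end{align*}
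where $\rho_i+\rho_j+2\ell\le2\omega$. For $S\ge0$ we get $p'\le2\omega+0.3$ and $q'\le37/3$. For $S<0$ we get $p'\le3\omega+1.3$ and $q'\le3$. So $p'q'\le26.6\,\omega$.

The chord slope of $\delta(B+2\delta)$ lies in $[0,2\omega]$, and that of $b^2$ is at most $1/5$. Writing covariances as averages over pairs, and taking $\eta,V$ under $\pi$, the left side of (\ref{B2}) is at most
\[
29.8\,\omega V+8\langle b_i^2\rangle_\pi(2V-B\eta).
\]
Since $b_i^2\ge3.8$ and $\omega+2\le B/R$, this is at most $8B\langle b_i^2\rangle_\pi(V-R\eta)/R$. As $V-R\eta=\langle\delta_iR_i\rangle_\pi$, (\ref{B2}) follows.

\emph{Proof of (\ref{B1}).} In Case 2 every $p_i\le0$, because $p'>0$ and $p$ vanishes at the reference. In Case 1, with $\Gamma=b+R-2x^2$,
\[
p_i=(2b+4x^2)\delta_i+\delta_i^2+4e_i(\Gamma+2\delta_i),\qquad \Gamma+2\delta_i>0 .
\]
For any distribution with $V\le R\eta$, Eqs.~(\ref{mom}), (\ref{el1}) and (\ref{el2}) give
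\begin{align*}
\langle p_i\rangle&\le-2\omega\eta+(1+8\tau)V+4H\Gamma-4\tau\Gamma\eta\\
&\le\eta\,[-2\omega+R+3R^2-4\tau(\Gamma-2R)]\le\eta\,(-4+R+3R^2+4z)\le0 .
\end{align*}
This settles the case $\Omega=0$. If $\Omega>0$, remove the mass $\Omega/(\delta_iR_i)$ from the upper cluster. The remaining distribution has $V=R\eta$. On the upper cluster $p_i/\delta_i\le3\omega+3R\le8B$, so the removed mass contributes at most $C_0$.

\emph{Vanishing of $\Omega$.} Suppose $\chi>\chi_0$. From $g\le t\le{\rm Re}\,\zeta+E$ we have $\chi\le{\rm Re}\,\zeta$. Using $F(\zeta)\le C_0$, $B\le\ell+2R$ and $W\nu^2\le\ell^2$, we find
\[
(\chi+\ell)^2\le WB^2+(1-W)W\nu^2+C_0\le(\chi_0+\ell)^2+C_0 .
\]
By (\ref{wt}), $\chi-\chi_0\le C_0/(2\ell)\le8\Omega/R\le\frac{16}{27}(\chi-\chi_0)$, which is impossible. Hence
\begin{equation}\label{chi}
\chi\le\chi_0\le2R,\qquad \Omega=0,\qquad F(\zeta)\le0 .
\end{equation}
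The last inequality implies $W\ge0$. Moreover
\[
q_i=(3R_i-1)^2-\omega^2+4x_i^2(1-2R_i)\le10(R_i^2-R_i)-2(1-R_i).
\]
This has negative $\pi$-mean, because $\langle R_i^2\rangle_\pi\le R\langle R_i\rangle_\pi$ and $R<1$. So $\nu^2=n-\langle q_i\rangle_\pi>0$. Then ${\rm Re}\,\zeta=a+Wd-\xi$, and $F(\zeta)\le0$ is exactly (\ref{U}).

\section{Proof of inequality (\ref{L})}

Put $c=2b-d$, so that $c\ge2$ by (\ref{el2}). At $\lambda={\rm i}\nu$ let
\[
K_i=(\lambda+f)(\lambda+d-QG_i)=(\lambda+f)\,\frac{\delta a_i(\lambda+d)(\lambda+d_i)+\delta b_i^2(\lambda+d)-b^2\delta d_i}{Q_i},
\]
where $\delta b_i^2=b_i^2-b^2$. Define $\Psi_i={\rm Im}\,K_i/\nu$ and $\Phi_i={\rm Im}[(\lambda+c)K_i]/\nu$. Partial fractions give
\begin{align*}
\Psi_i&=\delta a_i+\frac{\beta_i\,\delta\sigma_i}{\nu^2+\sigma_i^2}-A_i(\delta f_i)^2,\\
\Phi_i&=L_i-(\delta a_i)^2+\frac{(c-\sigma_i)\beta_i\,\delta\sigma_i}{\nu^2+\sigma_i^2}+(f_i-c)A_i(\delta f_i)^2,
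\end{align*}
with $L_i=(2b-\sigma+d)\,\delta a_i+\delta b_i^2$ and
\[
\beta_i=\frac{b_i^2(f-\sigma_i)^2}{(f_i-\sigma_i)(f_i-d_i)},\qquad A_i=\frac{(f_i-d_i)(f_i-\sigma)}{(f_i-\sigma_i)(\nu^2+f_i^2)} .
\]
By (\ref{gap}), $0<A_i\le(f_i+2)/f_i^2$, so $(f_i-c)A_i\le1$. We show that
\begin{equation}\label{PP}
\langle\Psi_i\rangle\le0,\qquad\langle\Phi_i\rangle\le0 .
\end{equation}

In Case 2 this holds term by term. The upper terms vanish. For the lower ones, $\delta a_i<0$, $\delta\sigma_i<0$, $\sigma_i<c$ and $(\delta f_i)^2\le\frac{16}9|\delta_i|$, while $L_i\le-[\frac56(2b-1)-\frac12]|\delta_i|\le-1.9|\delta_i|$. We now treat Case 1.

\emph{Terms containing $\beta_i$.} Let $\Lambda_i=f_i-2R-3\delta_i$. By (\ref{Qi}), $\delta f_i=\delta_i+v_i/\Lambda_i$, so
\[
\sigma_i':=\frac{\delta\sigma_i}{\delta_i}=3+\frac{2y_i^2(z-\rho_i)}{z\Lambda_i}.
\]
Its reference value is $\sigma'=3+4y^2/(f-2R)\le3.4$. The factor $y_i^2(z-\rho_i)/R_i$ decreases with $\rho_i$. By (\ref{roots}), $\Lambda_i/(f-2R)$ is at most $1-0.3\,\delta_i/R$ for lower oscillators and at least this for upper ones. Hence
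\[
\frac{\sigma_i'/\sigma'-1}{\delta_i}\le\frac{0.4}{3.4}\cdot\frac{1.5}{R}<\frac1{5R}.
\]
By (\ref{el1}), $(b_i^2/b^2-1)/\delta_i$ obeys the same bound. Since $f_i-d_i=f-d-\delta\sigma_i+\delta a_i$, the factor $\beta_i/b_i^2$ is at most its reference value for upper oscillators and at least that value for lower ones. Multiplying these estimates gives
\[
\beta_i\,\delta\sigma_i\le(\beta\sigma'/R)\,\delta_iR_i .
\]
Also $(c-\sigma_i)\delta\sigma_i\le(c-\sigma)\delta\sigma_i$ and $c>\sigma$. By (\ref{wt}) and (\ref{chi}), both terms containing $\beta_i$ have nonpositive mean.

\emph{Remaining terms.} Take $\eta,V$ under the uniform distribution. Equations (\ref{wt}) and (\ref{chi}) give $V-R\eta\le\frac R2\langle\delta_i^2R_i\rangle\le\frac23V$. So $\eta\ge0$, and (\ref{mom}) yields
\begin{equation}\label{eta}
\eta\ge\Big(\frac1R-\frac R2\Big)V\ge\Big(\frac12+\frac32z+z^2\Big)V .
\end{equation}
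Therefore $\langle\delta a_i\rangle\le-(1+2\tau)\eta+2H\le-R\eta+RV/2\le0$, which proves $\langle\Psi_i\rangle\le0$.

Next, $\sigma-d=z+2x^2$, so
\[
L_i=(2b-z-6x^2)\delta_i+4e_i\,(b-\tfrac z2-y_i^2),
\]
where the last factor is positive. We insert $e_i\le H+\tau\delta_i$. Since $\langle y_i^2\rangle\ge R-\eta-\frac1{27}$, the part with $H$ has mean at most $\frac{28}{27}V+\frac4{27}\eta$. The part with $\tau$ has mean
\[
-4\tau\big[(b-\tfrac z2-y^2)\eta+\langle\delta_i(\delta_i-e_i)\rangle\big]\le\tfrac13b\eta+\tfrac{13}6zV .
\]
With (\ref{eta}) we obtain
\[
\langle L_i\rangle\le-(2.89-z)\eta+(1.04+2.17z)V\le-(0.4+1.6z)V .
\]
For a lower oscillator, $(\delta f_i)^2-(\delta a_i)^2\le\frac{11}{36}\delta_i^2$. For an upper one, $2\le\kappa-\Lambda_i\le3$ and $z\Lambda_i\ge11/4$, so
\[
\delta f_i-\delta a_i=\frac{2e_i(\kappa-\Lambda_i)-2z\delta_i}{\Lambda_i}\le\frac6{11}z\delta_i .
\]
This gives $(\delta f_i)^2-(\delta a_i)^2\le\frac{16}{11}z\delta_i^2$. Both bounds are below $(0.4+1.6z)\delta_i^2$, so (\ref{PP}) is proved.

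\emph{Deduction of (\ref{L}).} Since $\zeta=\lambda+a-\xi+W(d-\lambda)$,
\[
|\zeta+\kappa|^2\langle K_i\rangle=-(S_0+\lambda S_1)\,[\xi(\lambda+d)+Y],
\]
where $S_1=\sigma-d+W(f+d)-\xi$ and $S_0=fS_1+(1-W)(f^2+\nu^2)$. Thus (\ref{PP}) reads
\begin{gather}
\xi(S_0+dS_1)+YS_1\ge0,\label{C1}\\
(2b\xi+Y)(S_0+cS_1)\ge\xi S_1(c^2+\nu^2).\label{C2}
\end{gather}
Suppose that $Y<0$ and $2b\xi+Y<0$. As $W\nu^2\le\omega^2\le b^2+z^2$, we have $2b\xi<z^2+Wd^2$. But $\sigma-d=b^2/(f-d)\ge b^2/\kappa\ge3z/4$ and $2b(f+d)\ge d^2$, so $S_1>0$. Then $S_0+dS_1>0$, and (\ref{C1}) gives $\xi>0$. Now (\ref{C2}) gives $2b\xi+Y>0$, a contradiction. This proves (\ref{L}).

\end{document}
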